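\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasicircles at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(k)$ be the supremum of the Hausdorff dimensions of $K$-quasicircles, $k=(K-1)/(K+1)$. Prause, Tolsa and Uriarte-Tuero proved that these curves satisfy $H^{s}(\Gamma\cap B(z,r))\le C(k)r^{s}$ with $s=1+k^2$. We obtain this estimate with $s=D(k)$, show that no smaller exponent is possible, and prove that
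\[
D(k)\le 1+k^2-\frac{k^2(1-k^2)}{100\,(1+k^2)}\qquad\text{for all }0<k<1 .
\]
The same argument gives $\Sigma^2\le 0.9645$ for the maximal asymptotic variance of the Beurling transform.
\end{abstract}

\maketitle

\section{Introduction}

Let $K>1$ and $k=(K-1)/(K+1)$. A planar homeomorphism $f\in W^{1,2}_{\rm loc}$ is \emph{$K$-quasiconformal} when $\bar\partial f=\mu_f\,\partial f$ almost everywhere, with a dilatation $\mu_f$ such that $\|\mu_f\|_\infty\le k$. Such self-maps of $\hat\C$ send the unit circle to \emph{$K$-quasicircles}, and such self-maps of $\C$ send $\R$ to \emph{$K$-quasilines}. The two classes of curves agree up to M\"obius transformations, so either may be used to define
\[
D(k)=\sup\{\dim_H\Gamma:\ \Gamma\text{ is a $K$-quasicircle}\}.
\]

Becker and Pommerenke \cite{BP} found that $D(k)-1$ is of order $k^2$. The bound $D(k)\le 1+k^2$ was proposed by Astala \cite{Ast94} and proved by Smirnov \cite{Smi}. Prause, Tolsa and Uriarte-Tuero \cite{PTU} then established its counterpart for Hausdorff measure,
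\begin{equation}\label{eq:ptu}
H^{1+k^2}(\Gamma\cap B(z,r))\le C(k)\,r^{1+k^2}.
\end{equation}
The exponent $1+k^2$ later turned out to be too large. Ivrii \cite{Ivr} showed that $D(k)=1+\Sigma^2k^2+O(k^{8/3-\ve})$, where $\Sigma^2$ is the maximal asymptotic variance of the Beurling transform introduced in \cite{AIPP}, and Hedenmalm \cite{Hed20} proved that $\Sigma^2<1-3.21\cdot10^{-5}$. Both papers record an observation of Prause, that consequently $D(k)<1+k^2$ for every $k$. Since it starts from an asymptotic formula, this observation gives no explicit exponent for a given $k$.

Our first result puts \eqref{eq:ptu} in its optimal form.

\begin{theorem}\label{thm:measure}
Let $\Gamma$ be a $K$-quasicircle in $\hat\C$, $z\in\C$ and $0<\delta\le r$. Then $\Gamma\cap B(z,r)$ can be covered by $C(k)(r/\delta)^{D(k)}$ disks of radius $\delta$. In particular,
\[
H^{D(k)}(\Gamma\cap B(z,r))\le C(k)\,r^{D(k)} .
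\]
Moreover, there is a bounded $K$-quasicircle with $0<H^{D(k)}(\Gamma)<\infty$.
\end{theorem}

Thus the supremum $D(k)$ is attained, and it also bounds the Assouad dimension. The closest earlier result is due to Astala \cite{Ast88}, who showed that $D(k)$ is unchanged if Minkowski dimension is used in its definition; see also \cite{MY} for dimensions of Assouad type. The point of Theorem \ref{thm:measure} is that nothing is lost at the critical exponent itself.

Our second result bounds this exponent explicitly.

\begin{theorem}\label{thm:dim}
For every $0<k<1$,
\begin{equation}\label{eq:allk}
D(k)\le 1+k^2-\frac{k^2(1-k^2)}{100\,(1+k^2)} .
\end{equation}
Furthermore, $\limsup_{k\to0}(D(k)-1)/k^2\le 0.9645$.
\end{theorem}

As far as we know, \eqref{eq:allk} is the first explicit improvement of Smirnov's bound valid for all $k$. By \cite{AIPP}, $\Sigma^2\le\liminf_{k\to0}(D(k)-1)/k^2$. By \cite{Hed20,Wen}, $\Sigma^2=1-\rho_{\mathbb H}$, where $\rho_{\mathbb H}$ is the discrepancy density of hyperbolic zero packing. Hence we obtain the following.

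\begin{coro}
We have $\Sigma^2\le0.9645$, that is, $\rho_{\mathbb H}\ge0.0355$.
\end{coro}

This increases the lower bound for $\rho_{\mathbb H}$ in \cite{Hed20} by a factor of more than $1000$. In the other direction, a recent lattice computation of Hedenmalm \cite{Hed26} gives $\rho_{\mathbb H}\le0.05232$, and the bound $\rho_{\mathbb H}\ge0.0522$ is proposed there as a conjecture. We do not reach this value, and we do not determine $D(k)$.

\medskip

Section 2 collects the known results that we use. Section 3 contains the main new estimate: the normalized gradient of a Poisson integral stays a definite distance from a constant, on average. The idea that a holomorphic function cannot have nearly constant hyperbolic modulus, and that this improves the Cauchy--Schwarz inequality, is Hedenmalm's \cite{Hed20}. So is the use of entropy in the dual estimate \cite{Hed17}. We quantify the gain differently, by combining a Bessel inequality with an identity for the Laplacian, and we do so for measures of dimension less than one. In Section 4 we insert the estimate into the holomorphic motion argument of \cite{Ast94,Smi,PS} and prove Theorem \ref{thm:dim}.

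Section 5 proves Theorem \ref{thm:measure} and is independent of Sections 3 and 4. It follows the fractal approximation principle of \cite{Ast88,AIPP}. As in \cite{PTU}, we must control a map which is conformal outside many small disks. We choose disks of equal size in the image, so that a modulus estimate can replace the weighted singular integrals used there.

\medskip

We write $dm$ and $|E|$ for area, $t_+=\max(t,0)$, and $\C_+$ for the upper half-plane, with points $z=x+iy$. The letter $C$ and the symbols $\lesssim$, $\approx$ involve constants that may depend on $k$.

\section{Quasilines and holomorphic motions}

We use the following standard facts from \cite{AIM}. A $K$-quasiconformal map $f\colon\C\to\C$ is quasisymmetric, with control depending only on $K$. In particular, if $|\zeta-z|=r$, then $f(B(z,r))$ lies between two disks centered at $f(z)$ with radii $\approx|f(\zeta)-f(z)|$. The $K$-quasiconformal maps fixing $0$ and $1$ form a compact family, and they satisfy
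\begin{equation}\label{eq:holder}
|z-w|^{K}\lesssim|f(z)-f(w)|\lesssim|z-w|^{1/K},\qquad z,w\in B(0,2).
\end{equation}

\begin{theorem}[\cite{Smi}]\label{thm:antisym}
Each $K$-quasiline equals $f(\R)$ for a $K$-quasiconformal map $f\colon\C\to\C$ which is antisymmetric, that is, $\mu_f(\bar z)=-\overline{\mu_f(z)}$.
\end{theorem}

We shall also need the variational formula of Ahlfors and Bers.

\begin{theorem}[{\cite[Chapter V]{Ahl}}]\label{thm:var}
Let $\|\mu\|_\infty\le1$. For $\lambda\in\D$ let $f_\lambda\colon\C\to\C$ be the quasiconformal map with dilatation $\lambda\mu$ that fixes $0$ and $1$. Then $f_\lambda(u)$ is holomorphic in $\lambda$, and for $w=f_\lambda(u)$,
\[
\frac{d}{d\lambda}f_\lambda(u)=-\frac1\pi\int_\C\nu_\lambda(z)\Bigl(\frac1{z-w}-\frac{w}{z-1}+\frac{w-1}{z}\Bigr)dm(z),
\]
where $\nu_\lambda$ does not depend on $u$ and $\|\nu_\lambda\|_\infty\le(1-|\lambda|^2)^{-1}$.
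\end{theorem}

Subtracting two instances of this formula, with $\alpha=f_\lambda(u)$ and $\beta=f_\lambda(v)$ distinct, gives
\begin{equation}\label{eq:var}
\frac{d}{d\lambda}\log\bigl(f_\lambda(v)-f_\lambda(u)\bigr)
=-\frac1\pi\int_\C\nu_\lambda(z)\Bigl(\frac1{(z-\alpha)(z-\beta)}-\frac1{z(z-1)}\Bigr)dm .
\end{equation}

\section{Estimates for Poisson integrals}

\subsection{Averages over many scales}\label{sec:setup}

Let $0<\ell<1/2$ and $L=\log(1/\ell)$. Let $J_j=[\alpha_j,\beta_j]\subset[0,1]$, $1\le j\le N$, be intervals with disjoint interiors and lengths at least $\ell$. Let $\sigma$ be the probability measure which spreads the mass $1/N$ uniformly over each $J_j$. For $z\in\C_+$ put
\[
F(z)=\frac i\pi\int\frac{d\sigma(t)}{z-t},\qquad \varphi=\Re F,\qquad U=\frac{y\,|F'|}{\varphi}=\frac{y\,|\nabla\varphi|}{\varphi}.
\]
Then $\varphi$ is the Poisson integral of $\sigma$, so $\int_\R\varphi(x+iy)\,dx=1$ and $\varphi\le1/(N\ell)$. Also $0\le U\le1$, and
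\begin{equation}\label{eq:Fprime}
F'(z)=\frac{-i}{\pi N}\sum_{j=1}^N\frac1{(z-\alpha_j)(z-\beta_j)} .
\end{equation}
We average functions on $\C_+$ with respect to a probability measure adapted to $\varphi$:
\[
\av{\Phi}=\frac1L\int_\ell^1\!\int_\R\Phi(x+iy)\,\varphi(x+iy)\,\frac{dx\,dy}{y}.
\]
For $a\in\C_+$ let $M_a(\zeta)=\Re a+i\,\Im a\,\frac{1+\zeta}{1-\zeta}$, which maps $\D$ onto $\C_+$. With $r=1/\sqrt3$, define
\[
T\Phi(a)=\frac1{2\pi\varphi(a)}\int_0^{2\pi}(\Phi\varphi)\bigl(M_a(re^{i\theta})\bigr)\,d\theta .
\]
The operator $T$ is positive, and $T1=1$ by the mean value property.

\begin{lemma}\label{lem:av}
The following hold with absolute implicit constants.
\begin{itemize}
\item[(a)] $\av{U^2}\le1-(\log N)/L+O(1/L)$.
\item[(b)] If $|\Phi|\le M$, then $\av{T\Phi}=\av{\Phi}+O(M/L)$.
\item[(c)] If $\Phi\in C^2(\C_+)$ and $|\Phi|,\ y|\nabla\Phi|,\ y^2|\Delta\Phi|\le M$, then
\[
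|\av{y^2\Delta\Phi}|\le2\av{U|\Phi|}+O(M/L).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $y$ in a compact subset of $(0,\infty)$, the function $\varphi$ is comparable to $(1+x^2)^{-1}$ and its derivatives are $O(\varphi)$. This justifies the differentiations and integrations by parts below.

(a) Let $h(y)=\int_\R\varphi\log\varphi\,dx$. Since $\Delta(\varphi\log\varphi)=|\nabla\varphi|^2/\varphi$, we have
\[
h''(y)=y^{-2}\int_\R U^2\varphi\,dx\le y^{-2}.
\]
Both $h(1)$ and $h'(1)$ are $O(1)$, so $-\ell h'(\ell)\le O(1)$. Moreover $h(\ell)\le\log\sup\varphi\le L-\log N$. Therefore
\[
L\av{U^2}=\int_\ell^1yh''\,dy=h'(1)-h(1)-\ell h'(\ell)+h(\ell)\le L-\log N+O(1).
\]

(b) Fix $\zeta$ with $|\zeta|=r$, and write $M_i(\zeta)=u+iv$. Then $|\log v|=O(1)$ and $M_{x+iy}(\zeta)=x+yu+iyv$. Consequently
\[
\int_\ell^1\!\int_\R(\Phi\varphi)(M_{x+iy}(\zeta))\frac{dx\,dy}y=\int_{v\ell}^{v}\int_\R\Phi\varphi\,\frac{dx\,dy}y=L\av\Phi+O(M).
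\]
It remains to average over $\zeta$.

(c) Apply Green's formula to $\Phi$ and $y\varphi$ in the strip $\ell<y<1$. The boundary terms are $O(M)$ because $y|\varphi_y|\le\varphi$. As $\Delta(y\varphi)=2\varphi_y$, we get
\[
L\av{y^2\Delta\Phi}=2\int_{\ell<y<1}\Phi\,\varphi_y\,dm+O(M).
\]
Now use $|\varphi_y|\le U\varphi/y$.
\end{proof}

\subsection{Two pointwise inequalities}

Away from the isolated zeros of $U$, set $g=y|\nabla U|$. From $\log U=\log y+\log|F'|-\log\varphi$ we see that, at the same points,
\begin{equation}\label{eq:lap}
y^2\Delta\log U=-(1-U^2).
\end{equation}

\begin{lemma}\label{lem:bessel}
Wherever $U\ne0$,
\[
\tfrac{16}{27}\bigl(g-\tfrac12U^2\bigr)_+^2+\tfrac49U^2\le T(U^2).
\]
In particular, $g\le2$.
\end{lemma}

\begin{proof}
Fix $a\in\C_+$ with $U(a)\neq0$, and write
\[
G(\zeta)=\frac{F(M_a(\zeta))-i\,\Im F(a)}{\varphi(a)}=1+2a_1\zeta+2a_2\zeta^2+\cdots .
\]
Then
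\[
U(M_a(\zeta))=\frac{(1-|\zeta|^2)|G'(\zeta)|}{2\Re G(\zeta)}
=|a_1|\Bigl(1+2\Re\frac{(a_2-a_1^2)\zeta}{a_1}\Bigr)+O(|\zeta|^2).
\]
Since $|M_a'(0)|=2\Im a$, it follows that $U(a)=|a_1|$ and $g(a)=|a_2-a_1^2|$.

Consider the probability measure $d\omega=\Re G(r\xi)\,|d\xi|/2\pi$ on $|\xi|=1$. We have $\int\xi\,d\omega=r\bar a_1$. Thus $1$ and $\xi-r\bar a_1$ are orthogonal in $L^2(\omega)$, and both have norm at most $1$. The inner products of $X(\xi)=G'(r\xi)/(2\Re G(r\xi))$ with these two functions are $a_1$ and $r(2a_2-a_1^2)$. By Bessel's inequality,
\[
T(U^2)(a)=(1-r^2)^2\|X\|^2_{L^2(\omega)}\ge\tfrac49\bigl(|a_1|^2+\tfrac13|2a_2-a_1^2|^2\bigr).
\]
The lemma follows, because $|2a_2-a_1^2|\ge2g(a)-U(a)^2$ and $T(U^2)\le1$.
\end{proof}

For $w\ge0$ define
\[
b(w)=\tfrac47\bigl(\tfrac67-w\bigr)_+,\qquad B(w)=\tfrac{16}{27}\,b(w),\qquad A(w)=\int_0^wtB(t)\,dt .
\]
The function $A$ increases from $0$ to $A_0=A(6/7)=256/7203>0.0355$.

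\begin{lemma}\label{lem:elem}
For all $w,Y\ge0$ we have $B(w)w^4\le0.32\,(1-w)^2$ and
\begin{equation}\label{eq:elem}
b(w)\bigl((1+Y)^2-\tfrac49w^2\bigr)\le Y^2+(1-w)_+^2-A_0+A(w).
\end{equation}
\end{lemma}

\begin{proof}
Both statements are trivial for $w\ge6/7$. Otherwise put $t=6-7w\in[0,6]$, so that
\[
b=\frac{4t}{49},\qquad(1-w)^2=\frac{(1+t)^2}{49},\qquad A_0-A=\frac{64}{27\cdot49^2}\Bigl(3t^2-\frac{t^3}3\Bigr).
\]
The first statement follows from $b\le(1-w)^2$ and $\frac{16}{27}(\frac67)^4<0.32$.

Since $0\le b<1$, we have $b(1+Y)^2\le Y^2+b/(1-b)$. So \eqref{eq:elem} reduces to
\[
(1-w)^2+\tfrac49bw^2-(A_0-A)-\frac b{1-b}\ge0 .
\]
After multiplication by $49(49-4t)$, the left side becomes
\[
49-38t+\tfrac{3233}{441}t^2+\tfrac{3532}{3969}t^3-\tfrac{832}{3969}t^4,
\]
which is at least $p(t)=49-38t+7.33t^2+0.889t^3-0.21t^4$. On $[0,1]$ we have $p\ge11$. On $[1,4]$ we have $0.889t-0.21t^2\ge0.19$, so $p\ge49-38t+7.52t^2$, and this quadratic has negative discriminant. On $[4,6]$ the polynomial $p$ is concave, with $p(4)>17$ and $p(6)>4$.
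\end{proof}

\subsection{The function $U$ is far from constant}

For $0<\tau\le1/3$ put
\[
\ve(\tau)=\frac{0.0355}{1+1.9\,\tau}.
\]

\begin{proposition}\label{prop:var}
Let $0<\tau\le1/3$. If $\ell$ is smaller than a constant depending only on $\tau$, then
\[
\av{(U-\tau)^2}\ge\ve(\tau)\,\tau^2 .
\]
\end{proposition}

\begin{proof}
In this proof the terms $O(1/L)$ may depend on $\tau$. Set
\[
w=\frac U\tau,\quad E=\av{(w-1)^2},\quad s=\frac{(g-U^2/2)_+}{\tau},\quad Y=\Bigl(T\bigl((w-1)_+^2\bigr)\Bigr)^{1/2}.
\]
We abbreviate $A(w)$, $B(w)$ to $A$, $B$. Minkowski's inequality gives $T(w^2)\le(1+Y)^2$. Hence, by Lemma \ref{lem:bessel} and \eqref{eq:elem},
\[
Bs^2\le Y^2+(1-w)_+^2-A_0+A .
\]
By Lemma \ref{lem:av}(b), $\av{Y^2}=\av{(w-1)_+^2}+O(1/L)$. Thus $Y$ accounts for the deviations of $w$ above $1$ and the second term for those below $1$, and we obtain
\begin{equation}\label{eq:Bs}
\av{Bs^2}\le E-A_0+\av A+O(1/L).
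\end{equation}
In particular $\av{Bs^2}\le E+O(1/L)$. Also $\av{Bw^4}\le0.32E$, by Lemma \ref{lem:elem}. We now square the inequality $g/\tau\le s+\tau w^2/2$ and apply Cauchy--Schwarz to the cross term. Since $\sqrt{0.32}+0.08\tau<0.6$, this yields
\begin{equation}\label{eq:Bg}
\av{Bg^2/\tau^2}\le\av{Bs^2}+0.6\,\tau E+O(1/L).
\end{equation}

For a bound in the opposite direction, consider
\[
\Phi=\Psi(w),\qquad\Psi(w)=\int_1^wA(t)\,\frac{dt}t .
\]
The function $\Psi$ is $C^2$, and near $0$ it is a linear combination of $1$, $w^2$ and $w^3$. So $\Phi$ is $C^2$ on $\C_+$, including at the zeros of $F'$. By \eqref{eq:lap},
\[
y^2\Delta\Phi=Bg^2/\tau^2-A\,(1-\tau^2w^2).
\]
As $w\le1/\tau$ and $g\le2$, Lemma \ref{lem:av}(c) applies, and it gives
\begin{equation}\label{eq:A}
\av A\le\av{Bg^2/\tau^2}+\tau^2\av{Aw^2}+2\tau\av{w|\Phi|}+O(1/L).
\end{equation}
Here $\av{Aw^2}\le A_0(1+\sqrt E)^2$. Moreover,
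\[
w|\Phi|\le A_0\,w|\log w|\le A_0\bigl(|w-1|+\tfrac12(w-1)^2\bigr),
\]
so that $2\av{w|\Phi|}\le A_0(2\sqrt E+E)$. Adding \eqref{eq:Bs}, \eqref{eq:Bg} and \eqref{eq:A}, we arrive at
\begin{equation}\label{eq:final}
A_0\le(1+0.6\tau)E+A_0\tau\bigl[\tau(1+\sqrt E)^2+2\sqrt E+E\bigr]+O(1/L).
\end{equation}

Suppose that $E\le\ve(\tau)$, and write $\theta=1+1.9\tau$. Then $\sqrt\theta\le1.279$ and $\sqrt{\theta E}\le0.189$. Hence $\theta$ times the square bracket is at most
\[
\tfrac13(1.279+0.189)^2+2\cdot1.279\cdot0.189+0.0355<1.24 .
\]
Since also $E\le A_0/\theta$, inequality \eqref{eq:final} implies
\[
1\le\frac{1+1.84\tau}{1+1.9\tau}+O(1/L),
\]
which is false for large $L$.
\end{proof}

Notice that $L\av U$ is the integral of $|F'|$ over the strip $\ell<y<1$, and that $2\tau U=U^2+\tau^2-(U-\tau)^2$. Therefore Proposition \ref{prop:var} and Lemma \ref{lem:av}(a) give, for small $\ell$,
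\begin{equation}\label{eq:L1}
2\tau\int_{\ell<y<1}|F'|\,dm\le L-\log N+(1-\ve(\tau))\,\tau^2L+O(1).
\end{equation}

\section{From the real line to the quasiline}

Throughout this section $0<k<1$ is fixed, and
\begin{equation}\label{eq:gamma}
\tau=\min(k,\tfrac13),\qquad\ve=\ve(\tau),\qquad\gamma=\frac{\ve\,(1-\tau^2)^2}{1+6.2\,\tau^2}.
\end{equation}
For a harmonic function $V$ on $\D$, we denote by $V'(x)$ the derivative of its restriction to $(-1,1)$.

\begin{lemma}\label{lem:motion}
Let $\Gamma$ be a $K$-quasiline and $0<d<\dim_H\Gamma$. Then there is a harmonic function $V\ge0$ on $\D$ such that
\[
V(\bar\lambda)=V(\lambda),\qquad V(0)\ge1,\qquad V(ik)\le\frac2d-1,
\]
and such that, for $x=\pm\tau$,
\begin{equation}\label{eq:V}
\tau(1-\tau^2)|V'(x)|\le V(x)-1+(1-\ve)\tau^2\bigl(V(x)+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:antisym}, after affine changes of variable we may assume that $\Gamma=f(\R)$, where $f$ is antisymmetric, fixes $0$ and $1$, and $\dim_Hf([0,1])>d$. Put $\mu=\mu_f/(ik)$, so that $\mu(\bar z)=\overline{\mu(z)}$, and let $f_\lambda$ be as in Theorem \ref{thm:var}. Then $f=f_{ik}$ and $f_{\bar\lambda}(\bar z)=\overline{f_\lambda(z)}$. In particular, for real $\lambda$ the map $f_\lambda$ is an increasing homeomorphism of $[0,1]$.

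Divide $[0,1]$ into $n$ equal intervals. For such an interval $I=[u,v]$ put $\delta_I(\lambda)=|f_\lambda(v)-f_\lambda(u)|$. By quasisymmetry $\diam f(I)\approx\delta_I(ik)$, so $\sum_I\delta_I(ik)^d\to\infty$ as $n\to\infty$. In view of \eqref{eq:holder}, the intervals can be sorted into $O(\log^3n)$ classes, in each of which every one of $\delta_I(ik)$, $\delta_I(\tau)$, $\delta_I(-\tau)$ varies by a factor of at most $2$. Choose a class $\mathcal J$ with $\sum_{I\in\mathcal J}\delta_I(ik)^d\gtrsim\log^{-3}n$, and let $N$ be its cardinality. The function
\[
\chi(\lambda)=\frac1N\sum_{I\in\mathcal J}\log\frac1{\delta_I(\lambda)}
\]
is harmonic in $\D$, and $\chi(\bar\lambda)=\chi(\lambda)$. Our choice of $\mathcal J$ gives
\begin{equation}\label{eq:logN}
\log N\ge d\,\chi(ik)-O(\log\log n).
\end{equation}
Together with \eqref{eq:holder}, this shows that $\log n\lesssim\log N\le\log n=\chi(0)$ for large $n$, with a constant depending also on $d$.

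The open disks with diameters $I\in\mathcal J$ are disjoint and lie in $\D$. Comparing the areas of their images, we find $\sum_{\mathcal J}\delta_I(\lambda)^2\le C(\rho)$ for $|\lambda|\le\rho<1$. By the arithmetic--geometric mean inequality, $2\chi(\lambda)\ge\log N-\log C(\rho)$ for these $\lambda$. So the harmonic functions
\[
V_n=\frac{2\chi}{\log N}-1
\]
are at least $-o(1)$ on compact sets, while $V_n(0)$ is bounded and at least $1$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $V\ge0$. This function is symmetric, $V(0)\ge1$, and \eqref{eq:logN} gives $V(ik)\le2/d-1$.

It remains to prove \eqref{eq:V}. Let $x=\pm\tau$. We apply Section \ref{sec:setup} to the intervals $f_x(I)=[\alpha_I,\beta_I]$, $I\in\mathcal J$, with $\ell$ the smallest of their lengths. Then $\ell\to0$ as $n\to\infty$, and $|\chi(x)-L|\le\log2$. By \eqref{eq:var},
\[
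(1-\tau^2)|\chi'(x)|\le\frac1\pi\int_\C\Bigl|\frac1N\sum_{I\in\mathcal J}\frac1{(z-\alpha_I)(z-\beta_I)}-\frac1{z(z-1)}\Bigr|\,dm .
\]
For $|y|>1$ the integrand is $O(|z|^{-3})$. The function $1/(z(z-1))$ is integrable over $|y|<1$. By scaling, each $1/|(z-\alpha_I)(z-\beta_I)|$ has integral $O(1)$ over $|y|<\ell$. Hence \eqref{eq:Fprime} and the symmetry with respect to $\R$ yield
\[
(1-\tau^2)|\chi'(x)|\le2\int_{\ell<y<1}|F'|\,dm+O(1).
\]
From \eqref{eq:L1} we deduce that
\[
\tau(1-\tau^2)|\chi'(x)|\le\chi(x)-\log N+(1-\ve)\tau^2\chi(x)+O(1).
\]
Multiplying by $2/\log N$ and passing to the limit, we get \eqref{eq:V}.
\end{proof}

Applied to the even part of $V$, Harnack's inequality gives $V(ik)\ge\frac{1-k^2}{1+k^2}$, which is Smirnov's bound. The next lemma extracts the gain provided by \eqref{eq:V}.

\begin{lemma}\label{lem:harnack}
Let $V\ge0$ be harmonic in $\D$, with $V(\bar\lambda)=V(\lambda)$ and $V(0)\ge1$. If \eqref{eq:V} holds for $x=\pm\tau$, then
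\[
V(ik)\ge\frac{1-k^2}{1+k^2}\Bigl(1+\frac{2\gamma k^2}{(1+k^2)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\tau^2$, $q=\frac{1-k^2}{1+k^2}$, $\kappa=\frac{k^2}{(1+k^2)^2}$ and $R=1+6.2\zeta$. For functions $h$ on $(-1,1)$ define the linear functional
\[
\Lambda h=\bigl(1+(1-\ve)\zeta\bigr)h(\zeta)-2\zeta(1-\zeta)h'(\zeta).
\]
The formula $W(\lambda^2)=\frac12(V(\lambda)+V(-\lambda))$ defines a harmonic function $W\ge0$ on $\D$, and $W(-k^2)=V(ik)$. Averaging \eqref{eq:V} over $x=\pm\tau$, we obtain
\begin{equation}\label{eq:LW}
\Lambda W\ge1-(1-\ve)\zeta .
\end{equation}
By the Herglotz representation, there is a positive measure $\omega$ on $[-1,1]$ of mass $W(0)\ge1$ such that, for $-1<\xi<1$,
\[
W(\xi)=\int P_t(\xi)\,d\omega(t),\qquad P_t(\xi)=\frac{1-\xi^2}{1-2t\xi+\xi^2}.
\]
A direct computation gives $P_1(-k^2)=q$ and
\begin{equation}\label{eq:LP1}
\Lambda P_1=1-(1-\ve)\zeta-\frac{2\ve\zeta}{1-\zeta}\le1-\zeta .
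\end{equation}

For $t<1$ we compare $P_t$ with $P_1$ through
\[
Q(\xi)=P_1(\xi)-P_t(\xi)=\frac{1+\xi}{1-\xi}\cdot\frac{2\xi(1-t)}{1-2t\xi+\xi^2}.
\]
At $\xi=-k^2$ this shows that $P_t(-k^2)\ge q+2q\kappa(1-t)$. At $\xi=\zeta$ we have
\[
0<Q(\zeta)\le\frac{2\zeta(1+\zeta)(1-t)}{(1-\zeta)^3},\qquad
\frac{Q'(\zeta)}{Q(\zeta)}\le\frac1\zeta+\frac2{1-\zeta^2}+\frac2{1-\zeta}.
\]
Since $\zeta\le1/9$ and $\ve\le0.0355$, it follows that
\begin{align*}
\Lambda P_t-\Lambda P_1=-\Lambda Q
&\le Q(\zeta)\,\frac{1+(6+\ve)\zeta+(1+\ve)\zeta^2}{1+\zeta}\\
&\le\frac{2\zeta R\,(1-t)}{(1-\zeta)^3}.
\end{align*}
Put $\beta=q\kappa(1-\zeta)^3/(\zeta R)$ and $\alpha=q-\beta\Lambda P_1$. Combining the estimates at $-k^2$ and at $\zeta$, we find
\begin{equation}\label{eq:dual}
P_t(-k^2)\ge\alpha+\beta\,\Lambda P_t\qquad\text{for all }-1\le t\le1 .
\end{equation}

We claim that $\alpha\ge0$. By \eqref{eq:LP1} it is enough to check that $\kappa(1-\zeta)^4\le\zeta R$. If $\zeta=k^2$, this holds because $\kappa\le k^2$. If $\zeta=1/9$, the left side is at most $\frac14(\frac89)^4<0.16$ and the right side exceeds $0.18$.

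We may therefore integrate \eqref{eq:dual} against $\omega$ and use \eqref{eq:LW} and \eqref{eq:LP1}:
\[
W(-k^2)\ge\alpha+\beta\bigl(1-(1-\ve)\zeta\bigr)=q+\frac{2\ve\zeta\beta}{1-\zeta}=q\,(1+2\gamma\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
In Lemma \ref{lem:motion} we have $d\le2/(1+V(ik))$. Applying Lemma \ref{lem:harnack} and taking the supremum over $d$ and $\Gamma$, we obtain
\begin{equation}\label{eq:sharper}
D(k)\le\frac{1+k^2}{1+\gamma X},\qquad\text{where }X=\frac{k^2(1-k^2)}{(1+k^2)^2}\le\frac18 .
\end{equation}
The number $\gamma$ in \eqref{eq:gamma} is a decreasing function of $\tau$, and at $\tau=1/3$ it exceeds $0.0101$. Thus
\[
\frac1{1+\gamma X}\le1-\frac{0.0101\,X}{1+0.0101/8}\le1-\frac X{100},
\]
which proves \eqref{eq:allk}. As $k\to0$ we have $\gamma\to0.0355$, and \eqref{eq:sharper} gives the second assertion.
\end{proof}

\section{Covering numbers at the critical exponent}

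Write $D=D(k)$. We show that a $K$-quasiline with too many separated points would generate a self-similar set of dimension greater than $D$ lying on another $K$-quasiline. We begin with the familiar fact that quasilines are porous.

\begin{lemma}\label{lem:porous}
There is $\eta=\eta(k)>0$ such that, for every $K$-quasiline $\Gamma$, every $w\in\C$ and $0<\delta\le\rho$,
\[
\bigl|\{z\in B(w,\rho):\dist(z,\Gamma)<\delta\}\bigr|\lesssim(\delta/\rho)^\eta\rho^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=f(\R)$ with $f$ $K$-quasiconformal, and let $Q$ be a square with center $f(\zeta)$. The largest open disk centered at $\zeta$ which $f$ maps into $Q$ contains an open disk of half its radius that misses $\R$. By quasisymmetry, the image of the smaller disk contains a disk of radius $\gtrsim\diam Q$. Hence there is an integer $p=p(k)\ge2$ such that, whenever a square is divided into $p^2$ equal squares, one of them misses $\Gamma$. Iterating, we cover $\Gamma\cap B(w,2\rho)$ by $(p^2-1)^j$ squares of side $4\rho p^{-j}$. The lemma follows on choosing $p^{-j}\approx\delta/\rho$.
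\end{proof}

\begin{lemma}\label{lem:generator}
Let $f\colon\C\to\C$ be $K$-quasiconformal and fix $0$ and $1$. Let $0=x_1<\dots<x_n=1$, and suppose that $|f(x_i)-f(x_j)|\ge\delta>0$ for $i\ne j$. Then there are a disk $B_0=B(0,R)$ with $R=R(k)$, disks $B_j'$ centered at $x_j$ with disjoint closures contained in $B_0$, and a $K$-quasiconformal map $G\colon\C\to\C$ such that
\begin{itemize}
\item[(a)] $G$ is the identity outside $B_0$;
\item[(b)] $G$ is complex affine on each $B_j'$, and $\diam G(B'_j)\gtrsim\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w_j=f(x_j)$, and note that $\delta\le1$ and $|w_j|\lesssim1$. Let $B_j=B(x_j,r_j)$ be the largest disk centered at $x_j$ with $f(B_j)\subset B(w_j,\delta/2)$. These disks are disjoint. Since $B_j$ contains no other point $x_i$, we have $r_j\le1$, so $B_j\subset B(0,2)$.

Let $g$ be the quasiconformal map whose dilatation equals $\mu_f$ on $B(0,2)\setminus\bigcup_jB_j$ and vanishes elsewhere, normalized by $g(z)=z+O(1/z)$ at infinity. By the area theorem,
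\begin{equation}\label{eq:principal}
|g(z)-z|\le C/|z|,\qquad|g'(z)-1|\le C/|z|^2\qquad\text{for }|z|\ge4 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|g'(x_j)|\,r_j\gtrsim\delta\qquad\text{for every }j.
\end{equation}

The map $\psi=g\circ f^{-1}$ is $K$-quasiconformal, and $\mu_\psi=0$ almost everywhere outside
\[
E=f\Bigl(\bigcup_iB_i\Bigr)\cup f\bigl(\C\setminus B(0,2)\bigr).
\]
The first part of $E$ lies in the $\delta/2$-neighborhood of $f(\R)$, and the second is at distance $\gtrsim1$ from $w_j$. Let $\mathcal A=\{\delta/2<|w-w_j|<1\}$. Summing Lemma \ref{lem:porous} over dyadic annuli, we get
\begin{equation}\label{eq:twb}
\int_{\mathcal A\cap E}\frac{dm(w)}{|w-w_j|^2}\le C .
\end{equation}
Let $\rho_1$ be the maximum of $|\psi-\psi(w_j)|$ on the inner boundary of $\mathcal A$, and $\rho_2$ its minimum on the outer boundary. We use the modulus estimate behind the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V, \S6]{LV}, namely
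\[
\log\frac{\rho_2}{\rho_1}\le\frac1{2\pi}\int_{\mathcal A}\frac{1+|\mu_\psi|}{1-|\mu_\psi|}\,\frac{dm(w)}{|w-w_j|^2}.
\]
By \eqref{eq:twb}, the right side is at most $\log(2/\delta)+C$. From \eqref{eq:principal} and quasisymmetry, $|\psi(1)-\psi(0)|=|g(1)-g(0)|\approx1$, and hence $\rho_2\approx1$. Therefore $\rho_1\gtrsim\delta$.

Some point of $f(\partial B_j)$ lies on the inner boundary of $\mathcal A$. By quasisymmetry of $\psi$ and $g$, the set $g(B_j)$ then contains a disk centered at $g(x_j)$ of radius $\gtrsim\delta$. As $g$ is conformal on $B_j$, the Schwarz lemma applied to $g^{-1}$ gives \eqref{eq:claim}.

We now modify $g$ in regions where it is conformal. Fix a smooth function $0\le\vartheta\le1$ which equals $1$ on $\D$ and is supported in $B(0,2)$. Let $l_j(z)=g(x_j)+g'(x_j)(z-x_j)$. For $R\ge8$ and $0<s<1/4$ define
\[
G(z)=\begin{cases}
z+\vartheta(2z/R)\,(g(z)-z),&|z|\ge R/2,\\[2pt]
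g(z)+\vartheta\bigl(\frac{z-x_j}{sr_j}\bigr)\,(l_j(z)-g(z)),&z\in B_j,\\[2pt]
g(z),&\text{elsewhere.}
\end{cases}
\]
For $|z|\ge R/2$, \eqref{eq:principal} gives $\partial G=1+O(R^{-2})$ and $\bar\partial G=O(R^{-2})$. On $B(x_j,2sr_j)$, Koebe's distortion theorem gives $\partial G=g'(x_j)(1+O(s))$ and $\bar\partial G=O(s|g'(x_j)|)$. Since $k>0$, we can choose $R$ and $s$, depending only on $k$, so that $|\bar\partial G|\le k|\partial G|$ almost everywhere. Then $G$ is quasiregular and equal to the identity near infinity. It therefore has degree one, and is a $K$-quasiconformal homeomorphism. Property (b) holds with $B_j'=B(x_j,sr_j)$, by \eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\Gamma$ be a $K$-quasiline and $0<\delta\le r$. If $\Gamma\cap B(z,r)$ contains $n$ points at mutual distances at least $\delta$, then $n\le C(k)(r/\delta)^D$.
\end{proposition}

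\begin{proof}
We may assume that $n\ge2$. Write $\Gamma=f(\R)$, and make affine changes of variable so that the first and last of the points along $\Gamma$ become $f(0)=0$ and $f(1)=1$. The mutual distances are then at least $\delta/(2r)$. Let $G$, $B_0$ and $B_j'$ be given by Lemma \ref{lem:generator}.

Let $S_j$ be the increasing real affine map that takes $B_0$ onto $B'_j$, and let $T_j$ be the complex affine map that equals $G\circ S_j$ on $B_0$. The disks $T_j(B_0)=G(B_j')$ have disjoint closures inside $B_0$. The ratios $t_j=|T_j'|$ satisfy $\delta/r\lesssim t_j<1$. Define $G_1=G$ and
\[
G_{i+1}=\begin{cases}T_j\circ G_i\circ S_j^{-1}&\text{on }B_j',\quad1\le j\le n,\\ G&\text{elsewhere.}\end{cases}
\]
By induction $G_i$ is the identity outside $B_0$, so the two definitions agree on $\partial B_j'$. Since circles are removable, every $G_i$ is $K$-quasiconformal. The norms $\|G_{i+1}-G_i\|_\infty$ decrease geometrically. Hence $G_i$ converges uniformly to a $K$-quasiconformal map $G_\infty$, and $G_\infty\circ S_j=T_j\circ G_\infty$ on $\overline{B_0}$.

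The attractor of the system $\{S_j\}$ lies in $\R$, and $G_\infty$ maps it onto the attractor of $\{T_j\}$. The latter thus lies on a $K$-quasiline, so its dimension $d$ is at most $D$. By Moran's formula \cite[Chapter 9]{Fal}, $\sum_jt_j^d=1$. Therefore
\[
n\,(\delta/r)^D\lesssim\sum_jt_j^D\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
For a quasiline, the covering estimate follows from Proposition \ref{prop:count}, applied to a maximal $\delta$-separated subset of $\Gamma\cap B(z,r)$.

Now let $\Gamma$ be a bounded $K$-quasicircle. Suppose first that it has a point $p$ outside $B(z,2r)$. The map $\zeta\mapsto1/(\zeta-p)$ sends $\Gamma$ to a $K$-quasiline, and on $B(z,r)$ it is a similarity up to an absolute bilipschitz factor. So the estimate carries over. If there is no such point, then $\diam\Gamma\le4r$. In that case we cover $\Gamma$ by a bounded number of disks of radius $\frac15\diam\Gamma$. The previous case applies to each of them, unless $\delta$ exceeds this radius, when there is nothing to prove. Letting $\delta\to0$ gives the estimate for $H^D$.

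It remains to construct an extremal curve. For an integer $p\ge2$, let $n_p$ be the largest cardinality of a $1/p$-separated subset of $\Gamma\cap\overline\D$, taken over all $K$-quasilines $\Gamma$. By scaling, the part of any $K$-quasiline in a closed disk of radius $r$ is covered by $n_p$ closed disks of radius $r/p$. Iterating this, we get $D\le\log n_p/\log p$, that is, $n_p\ge p^D$.

Take a quasiline $\Gamma_p$ and a separated set realizing $n_p$, and let $\nu_p$ be the uniform probability measure on this set. By Proposition \ref{prop:count},
\[
\nu_p(B(z,r))\le C(k)\frac{(pr)^D}{n_p}\le C(k)\,r^D\qquad\text{for }z\in\C,\ r\ge1/p .
\]
We may write $\Gamma_p=f_p(\R)$, with $f_p$ $K$-quasiconformal, $|f_p(0)|\le1$ and $|f_p(1)-f_p(0)|=1$. Along a subsequence, $f_p$ converges locally uniformly to a $K$-quasiconformal map $f$, and $\nu_p$ converges weakly to a probability measure $\nu$ on $\overline\D$. By quasisymmetry the sets $f_p^{-1}(\overline\D)$ are uniformly bounded, so $\nu$ is supported on $f(\R)$. Moreover $\nu(B(z,r))\le C(k)r^D$ for all $z$ and $r$. The mass distribution principle gives $H^D(f(\R))>0$.

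Finally, a M\"obius transformation with its pole off $f(\R)$ carries $f(\R)\cup\{\infty\}$ to a bounded $K$-quasicircle of positive $H^D$ measure. This measure is finite by the first part of the theorem.
\end{proof}

\end{document}
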